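\documentclass[10pt]{article}
\usepackage[nohead,margin=1.0in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\title{Inverse Shape and Coefficient Problem for Multi-Dimensional\\ Subdiffusion with One Scalar Measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
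We study subdiffusion of irrational order in a body whose spatially uniform Robin coefficient relaxes in time. An unknown source acts for a finite time. Afterwards an unknown sensor returns one number at each instant of a sequence. We prove that, in two and three dimensions, every non-zero sequence obtained in this way determines the order, and determines the body and the potential up to an isometry. This holds for all smooth non-negative potentials and all smooth bodies with a unique largest inscribed ball. If the medium has no symmetry, the same numbers determine the sensor and the general space-time source up to a constant factor. We obtain the same conclusions for generic Riemannian manifolds of any dimension. We also show that, on every given manifold, the boundary values produced by an arbitrary non-zero unknown source determine the potential. The proofs rest on a consequence of the memory effect: the span of the late states of one solution reduces both the elliptic operator and the boundary form.
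\end{abstract}

\section{Introduction}
This paper deals with an inverse problem for subdiffusion in several space dimensions. Let $M$ be a smooth compact connected Riemannian manifold of dimension $d\ge2$ with non-empty boundary. The main example is the closure of a smooth bounded domain $\Omega\subset\R^d$. Let $q\in C^\infty(M)$ be non-negative, let $\alpha\in(0,1)$ and $T_0>0$, and let $u$ solve
\begin{equation}\label{eq}
\begin{cases}
\partial_t^\alpha u-\Delta u+q(x)u=f, & \mbox{in } M\times(0,\infty),\\
\partial_\nu u+\kappa(t)u=h, & \mbox{on } \partial M\times(0,\infty),\\
u=0, & \mbox{in } M\times\{0\}.
\end{cases}
\end{equation}
Here $\nu$ is the outward normal and $\partial_t^\alpha u(t)=\Gamma(1-\alpha)^{-1}\int_0^t(t-s)^{-\alpha}u'(s)\,\dd s$ is the Caputo derivative. Such equations describe anomalous transport in disordered media \cite{MK}. The exchange coefficient $\kappa\in L^\infty(\R_+)$ is non-negative and is the same at all points of the boundary. We assume that, for some $\kappa_\infty\ge0$ and $c_0,C_0>0$,
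\begin{equation}\label{kappa}
\kappa \mbox{ is real analytic and non-constant on }(T_0,\infty),\qquad |\kappa(t)-\kappa_\infty|\le C_0e^{-c_0t}.
\end{equation}
For instance, $\kappa(t)=\varepsilon e^{-t}$ is admissible for every $\varepsilon>0$. On a bounded time interval, admissible coefficients are uniformly dense among the continuous non-negative ones.

We combine $f$ and $h$ into one source $F(t):v\mapsto\int_Mfv+\int_{\partial M}hv$, and we allow any $F\in L^2(\R_+;H^1(M)')$ that vanishes for $t>T_0$. A \emph{sensor} is any $e\in H^1(M)'$, for instance the mean over a small ball or a small boundary patch. By Proposition \ref{analytic} below, the \emph{signal} $m(t)=\langle e,u(t)\rangle$ is analytic for $t>T_0$. Fix distinct times $t_n>T_0$, $n\in\N$, with an accumulation point in $(T_0,\infty)$. The inverse problem is to determine $\alpha$, $M$, $q$ and $F$ from the numbers $m(t_n)$.

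Data of this type were introduced for coefficient problems by Cen, Jin, Kian, Soccorsi, Zarouf and Zhou \cite{CJKSZZ}. In one dimension, they recovered the order, the length of the interval and two coefficients from an arbitrary non-zero known excitation and a later sequence of flux values. Their proof ends with inverse Sturm--Liouville theory, which has no scalar counterpart in higher dimensions. The multi-dimensional results with a single measurement in \cite{HLYZ,Kian,KLLY,LW} use a specially built excitation and an observation on an open set. For unknown excitations, Feizmohammadi and Krupchyk \cite{FK} obtained generic uniqueness of a potential on a known manifold, again from an observation on an open set. When the elliptic operator is known, Janno and Kian \cite{JK} found that irrational orders carry additional information on the source. Janno \cite{Janno} then recovered a general space-time source from the later flux on a boundary patch. Kaltenbacher \cite{Ka} studied linearized uniqueness from non-local observations under several time-dependent controls.

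We show that, under \eqref{kappa}, no spatial resolution is needed in either the excitation or the measurement. Section \ref{sec:main} contains the statements and a comparison with earlier methods. Section \ref{sec:direct} treats the direct problem, and Section \ref{sec:proof} contains the proofs. Section \ref{sec:ex} tests the hypotheses on examples.

\section{Main results and discussions}\label{sec:main}
Throughout, $\kappa$ satisfies \eqref{kappa} and all data are real-valued. For $j=1,2$, let $M_j,q_j,F_j,e_j$ be as above and let $\alpha_j\in(0,1)$ be \emph{irrational}. Let $u_j$ and $m_j$ be the corresponding solution and signal. We consider the condition
\begin{equation}\label{data}
m_1(t_n)=m_2(t_n)\ \mbox{ for all } n\in\N,\qquad m_1(t_n)\ne0\ \mbox{ for some } n\in\N.
\end{equation}

\begin{theorem}\label{t1}
Let $d\in\{2,3\}$ and $M_j=\overline{\Omega}_j$, where each $\Omega_j\subset\R^d$ is a smooth bounded domain containing exactly one ball of maximal radius. If \eqref{data} holds, then $\alpha_1=\alpha_2$ and there is an isometry $\Psi$ of $\R^d$ such that
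\[
\Psi(\Omega_1)=\Omega_2,\qquad q_1=q_2\circ\Psi .
\]
If in addition the identity is the only isometry that preserves both $\Omega_1$ and $q_1$, then for some constant $c\ne0$,
\begin{equation}\label{source}
\Psi^*F_2=cF_1,\qquad \Psi^*e_2=c^{-1}e_1 .
\end{equation}
\end{theorem}

The hypothesis on $\Omega_j$ holds for every strictly convex domain, and it also admits non-convex and multiply connected ones. The second condition in \eqref{data} is automatic when $F_1(t)=h(t)e_1\not\equiv0$; see Proposition \ref{reduce}. Thus one may apply any non-zero spatially uniform flux $h(t)$ and record only $\int_{\partial\Omega}u(x,t_n)\,\dd S$. These numbers determine the order, the shape and the potential.

Next we let the leading coefficient be unknown, in any dimension. Write $\delta=\dist(\cdot,\partial M)$. A partition of $M$ into closed classes $[x]$ is \emph{equidistant} if $\dist(x,[y])$ depends only on $[x]$ and $[y]$. We call $M$ \emph{asymmetric} if the partition into points is the only equidistant partition on whose classes $\delta$ is constant.

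\begin{theorem}\label{t2}
Let $M_1$ and $M_2$ be asymmetric. If \eqref{data} holds, then $\alpha_1=\alpha_2$, and there is a Riemannian isometry $\Psi:M_1\to M_2$ such that $q_1=q_2\circ\Psi$ and \eqref{source} holds. On any compact connected manifold with boundary of dimension $d\ge2$, the asymmetric metrics form a dense $G_\delta$ set in the $C^\infty$ topology.
\end{theorem}

If the boundary values are recorded, no geometric hypothesis remains.

\begin{theorem}\label{t3}
Let $M_1=M_2=M_0$ as Riemannian manifolds, and let $F_1\ne0$. Then
\[
u_1(\cdot,t_n)=u_2(\cdot,t_n)\ \mbox{ on }\partial M_0,\ n\in\N\quad\Longrightarrow\quad(\alpha_1,q_1,F_1)=(\alpha_2,q_2,F_2).
\]
\end{theorem}

To our knowledge, these are the first multi-dimensional results in which a potential is determined by \emph{every} non-zero excitation, or a shape by a scalar subdiffusion signal. In contrast with \cite{HLYZ,Kian,KLLY,LW}, the source is neither designed nor known. In contrast with \cite{FK}, it need not be generic. In contrast with \cite{Janno,JK}, the medium is unknown, and in Theorems \ref{t1} and \ref{t2} the measurement is scalar.

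The price is an irrational order and a non-constant $\kappa$, so the theorems of \cite{CJKSZZ} are not special cases of ours. Section \ref{sec:ex} shows that all three theorems fail for constant $\kappa$, and that Theorem \ref{t3} fails for every rational order. It also shows that Theorem \ref{t1} fails for an annulus and for $d=16$. We do not settle the problem with one known separable excitation and a time-independent boundary condition, and we prove no stability estimate.

Several ideas are borrowed. The use of the branch point of the Laplace transform comes from \cite{CJKSZZ,JK}. The independence of $p$ and $p^\alpha$ for irrational $\alpha$, behind Lemma \ref{memory}, is the mechanism of \cite{Janno,JK}. Lemma \ref{equi} follows Belishev's construction of the wave spectrum \cite{Bel}, and asymmetry is a variant of his notion of a simple manifold. Operators that intertwine several Robin Laplacians were considered in \cite{AEK}, and our use of $\kappa$ is analogous to the identification of finite-dimensional bilinear systems \cite{SWM}. The new steps are Proposition \ref{reduce}, which extracts a projection commuting with all Robin operators from one solution, and the rigidity of such projections in the presence of a potential.

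\section{Analysis of the direct problem}\label{sec:direct}

\subsection{Preliminaries}
In this section and in Section \ref{sec:memory}, $M$ may be disconnected. Set $\cH=L^2(M)$ and $\cV=H^1(M)$, complexified, and let $\gamma:\cV\to L^2(\partial M)$ be the trace. Let $L$ be the Neumann realization of $-\Delta+q$, also viewed as a map $\cV\to\cV'$. Put
\[
B=\gamma^*\gamma,\qquad A=L+\kappa_\infty B,\qquad R(z)=(A+z)^{-1},\qquad \kappa_0=\kappa-\kappa_\infty .
\]
The operator $A$ is selfadjoint and non-negative in $\cH$, with compact resolvent. A hat denotes the Laplace transform in time.

\begin{defn}
A weak solution of \eqref{eq} is a function $u$ such that, for some $\sigma>0$, $e^{-\sigma t}u\in L^2(\R_+;\cV)$ and
\begin{equation}\label{laplace}
\hat u(p)=R(p^\alpha)\hat G(p)\quad\mbox{for }\Re p>\sigma,\qquad\mbox{where } G=F-\kappa_0Bu .
\end{equation}
\end{defn}

\subsection{Well-posedness}
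\begin{proposition}\label{well}
Problem \eqref{eq} has a unique weak solution, and $e^{-\sigma t}u\in L^2(\R_+;\cV)$ for every $\sigma>0$. Consequently $\hat G$ is holomorphic for $\Re p>-c_0$, with values in $\cV'$.
\end{proposition}
\begin{proof}
Fix $\sigma>0$, and extend $\kappa$ and $F$ by zero to $t<0$. We have $\Re p^\alpha\ge\cos(\alpha\pi/2)|p|^\alpha$ for $\Re p>0$, and $\kappa\ge0$. Hence $(\sigma+\partial_t)^\alpha+L+\kappa(t)B$ defines a bounded coercive form on $X=L^2(\R;\cV)\cap H^{\alpha/2}(\R;\cH)$. The Lax--Milgram lemma gives a unique $w\in X$ with
\[
((\sigma+\partial_t)^\alpha+L)w=e^{-\sigma t}F-\kappa Bw .
\]
The right side vanishes for $t<0$, and $(L+p^\alpha)^{-1}:\cV'\to\cV$ is bounded and holomorphic for $\Re p\ge\sigma$. By the Paley--Wiener theorem, $w=0$ for $t<0$. So $u=e^{\sigma t}w$ is a weak solution.

Conversely, for a weak solution, $w=e^{-\sigma t}u$ satisfies the same equation. Then $(\sigma+\partial_t)^\alpha w\in L^2(\R;\cV')$, so $w\in X$. A solution for one $\sigma$ is a solution for every larger $\sigma$. Thus $u$ is unique and independent of $\sigma$. The last assertion follows from \eqref{kappa}.
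\end{proof}

\subsection{Time-analyticity}
\begin{proposition}\label{analytic}
The map $u:(T_0,\infty)\to\cV$ is real analytic.
\end{proposition}
\begin{proof}
Let $S(\zeta)=\zeta^{\alpha-1}E_{\alpha,\alpha}(-\zeta^\alpha A)$, where $E_{\alpha,\alpha}$ is the Mittag-Leffler function. For $|\arg\zeta|<\pi/4$ and $\lambda\ge0$ we have $|E_{\alpha,\alpha}(-\lambda\zeta^\alpha)|\le C(1+\lambda|\zeta|^\alpha)^{-1}$ \cite[Theorem 1.6]{P}. For bounded $\zeta$ in this sector it follows that
\[
\|S(\zeta)\|_{\cV'\to\cV}\le C|\zeta|^{-1},\qquad \|S(\zeta)\|_{\cV'\to\cH}\le C|\zeta|^{\alpha/2-1},\qquad \|S(\zeta)B\|_{\cV\to\cV}\le C|\zeta|^{\alpha/4-1}.
\]
The last bound follows from the first two by duality and the trace inequality $\|\gamma v\|^2\le C\|v\|_\cH\|v\|_\cV$.

Fix $t_0>T_0$. Pairing \eqref{laplace} with the eigenfunctions of $A$ shows that $v(\zeta)=u(t_0+\zeta)$ satisfies, for a.e. $\zeta>0$,
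\[
v(\zeta)=\int_0^{t_0}S(\zeta+t_0-s)G(s)\,\dd s-\int_0^\zeta \kappa_0(t_0+s)S(\zeta-s)Bv(s)\,\dd s .
\]
The first term is holomorphic in $\Lambda=\{0<|\zeta|<\varepsilon,\ |\arg\zeta|<\pi/4\}$. Its $\cV$-norm is $O(|\zeta|^{-1/2})$ by the Cauchy--Schwarz inequality. For small $\varepsilon$, the operator in the second term is a contraction on $L^1(0,\varepsilon;\cV)$. Integrating along segments, it is also a contraction on the holomorphic functions on $\Lambda$ with norm $\sup|\zeta|^{1/2}\|v(\zeta)\|_\cV$. Hence $u$ is analytic on $(t_0,t_0+\varepsilon)$. Since $\varepsilon$ is locally uniform in $t_0$, the assertion follows.
\end{proof}

\section{Proof of Theorems \ref{t1}, \ref{t2} and \ref{t3}}\label{sec:proof}

\subsection{The memory effect}\label{sec:memory}
From now on all orders are irrational.

\begin{lem}\label{memory}
{\rm(i)} If $m=0$ on $(T_0,\infty)$, then $\langle e,R(z)\hat G(p)\rangle=0$ for all $z,p>0$.

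{\rm(ii)} If $m_1=m_2\not\equiv0$ on $(T_0,\infty)$, then $\alpha_1=\alpha_2$.
\end{lem}
\begin{proof}
Summing over the distinct eigenvalues $\lambda$ of $A$, and then expanding at $z=0$, write
\[
\Phi(z,p)=\langle e,R(z)\hat G(p)\rangle=\sum_\lambda\frac{b_\lambda(p)}{z+\lambda}=\sum_{k\ge-1}z^k\Phi_k(p).
\]
Let $\cK=\{k\ne0:\Phi_k\not\equiv0\}$. If $b_\lambda\equiv0$ for all $\lambda>0$, then either $\Phi\equiv0$ or $\cK=\{-1\}$. Otherwise, fix $p$ such that $b_\lambda(p)\ne0$ for some $\lambda>0$, and take the least such $\lambda$. Then $\Phi_k(p)\sim(-1)^kb_\lambda(p)\lambda^{-k-1}$ as $k\to\infty$, so $\cK$ contains all large integers. In particular, $\cK=\emptyset$ only if $\Phi\equiv0$.

By Proposition \ref{well}, $z\Phi$ is holomorphic near $(0,0)$. So for small $p>0$ there is an absolutely convergent expansion
\[
\hat m(p)=\Phi(p^\alpha,p)=\sum_{k\ge-1,\ l\ge0}c_{kl}\,p^{k\alpha+l}.
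\]
The exponents are distinct and form a discrete set, so $\hat m$ determines the coefficients. Modulo $1$, the non-integer exponents that occur form the set $\alpha\cK$.

In case (i), $\hat m$ is entire. Hence $\cK=\emptyset$ and $\Phi\equiv0$.

In case (ii), $\hat m_1-\hat m_2$ is entire. Hence $\alpha_1\cK_1=\alpha_2\cK_2$ modulo $1$, and these sets are non-empty. If they are finite, then $\cK_1=\cK_2=\{-1\}$ and $\alpha_1=\alpha_2$. Otherwise each $\cK_j$ contains two consecutive integers. Then $\alpha_1\equiv a\alpha_2$ and $\alpha_2\equiv a'\alpha_1$ modulo $1$ for some integers $a,a'$, and irrationality gives $aa'=1$. The choice $a=-1$ would give $\cK_2=-\cK_1$, which is impossible since $\cK_2\subset[-1,\infty)$. So $\alpha_1=\alpha_2$.
\end{proof}

\begin{proposition}\label{reduce}
Let $\cE$ be the closed span in $\cV$ of $\{u(t):t>T_0\}$. There are orthogonal projections $P$ in $\cH$ and $Q$ in $L^2(\partial M)$ such that
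\[
P\cV=\cE,\qquad P\mbox{ commutes with }L,\qquad \gamma P=Q\gamma\ \mbox{ on }\cV .
\]
Moreover, $u(t)\in\cE$ and $R(1)F(t)\in\cE$ for a.e. $t>0$. In particular, if $F(t)=h(t)e\not\equiv0$, then $m\not\equiv0$ on $(T_0,\infty)$.
\end{proposition}
\begin{proof}
Let $\cE'$ be the closed span of $\{R(z)\hat G(p):z,p>0\}$. Lemma \ref{memory}(i) and the Hahn--Banach theorem give $\cE'\subset\cE$. By \eqref{laplace} and the injectivity of the Laplace transform, $u(t)\in\cE'$ for a.e. $t>0$. Thus $\cE=\cE'$, and the resolvent identity gives $R(1)\cE\subset\cE$.

Inverting the Laplace transform also gives $R(1)G(t)\in\cE$ for a.e. $t$. For $t>T_0$ we have $G=-\kappa_0Bu$, and $\kappa_0$ has isolated zeros by \eqref{kappa}. Therefore
\[
R(1)B\,\cE\subset\cE .
\]
It follows that $R(1)F(t)=R(1)G(t)+\kappa_0(t)R(1)Bu(t)\in\cE$ for a.e. $t$. Since $\langle e,R(1)e\rangle>0$ for $e\ne0$, this proves the last assertion.

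Give $\cV$ the scalar product defined by $A+1$, and let $P$ be the orthogonal projection onto $\cE$. The operators $R(1)$ and $R(1)B$ are selfadjoint on $\cV$ and preserve $\cE$, so they commute with $P$. Thus $P$ is a direct sum of orthogonal projections in the eigenspaces of $A$, and it extends to an orthogonal projection in $\cH$. The spaces $P\cV$ and $(1-P)\cV$ are orthogonal for the forms of $A$ and $B$. They are then orthogonal for the form of $L$, so $P$ commutes with $L$. Finally, $\gamma P\cV\perp\gamma(1-P)\cV$. We take for $Q$ the orthogonal projection onto the closure of $\gamma P\cV$.
\end{proof}

\subsection{Projections that commute with a Schr\"odinger operator}
In this part, $N$ is a compact Riemannian manifold with interior $N^\circ$. It may be disconnected and may have empty boundary. Distances between different components are infinite. The operator $L=-\Delta+q$ has a smooth real potential and the Neumann condition, and $P$ is an orthogonal projection that commutes with $L$. By elliptic regularity, $P$ maps $C_c^\infty(N^\circ)$ into $C^\infty(N)$.

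A real continuous function is \emph{basic} if multiplication by it commutes with $P$. Then $P$ also commutes with its bounded Borel functions. We write $x\sim y$ if all basic functions agree at $x$ and $y$. The basic functions form a closed unital algebra. By the Stone--Weierstrass theorem, they are exactly the real continuous functions that are constant on the classes.

We use the following consequence of finite speed of propagation and Tataru's unique continuation theorem; see \cite{Tataru} and \cite[Chapter 3]{KKL}. Let $v\in L^2(N)$, $w(t)=L^{-1/2}\sin(tL^{1/2})v$ and $\tau>0$, and let $\omega\subset N$ be open. Then
\begin{equation}\label{uc}
\begin{aligned}
w=0\mbox{ on }\omega\times(-\tau,\tau)&\iff v=0\mbox{ on }\{\dist(\cdot,\omega)<\tau\},\\
w=0\mbox{ on }\partial N\times(-\tau,\tau)&\iff v=0\mbox{ on }\{\dist(\cdot,\partial N)<\tau\}.
\end{aligned}
\end{equation}

\begin{lem}\label{equi}
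The classes form an equidistant partition. If $N=M$ and $P$ is as in Proposition \ref{reduce}, then $\delta$ is basic.
\end{lem}
\begin{proof}
By separability, a class $[y]$ is the zero set of a basic function $\varphi\ge0$. Let $\omega=\{\varphi<\varepsilon\}$. Since $P$ commutes with $1_\omega$ and $L$, it preserves the subspace described in the first line of \eqref{uc}. Being selfadjoint, it commutes with the indicator of $\{\dist(\cdot,\omega)<\tau\}$, for every $\tau$. Hence $e^{-\dist(\cdot,\omega)}$ is basic. Letting $\varepsilon\to0$ shows that $\dist(\cdot,[y])$ is constant on the classes. For $\delta$, use $\gamma P=Q\gamma$ and the second line of \eqref{uc}.
\end{proof}

\begin{lem}\label{sep}
Let $\psi$ be basic and let $I$ be an open interval. Assume that $\psi^{-1}(I)\subset N^\circ$ is isometric to $(I\times\Sigma,\dd\tau^2+g_\tau)$, where $\Sigma$ is a closed manifold and $\psi=\tau$. Write the volume element as $J\,\dd\tau\,\dd\mu$, for a smooth positive density $\mu$ on $\Sigma$. Then there is an orthogonal projection $W$ in $L^2(\Sigma,\mu)$ such that
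\[
P\big(\chi(\tau)J^{-1/2}v\big)=\chi(\tau)J^{-1/2}Wv,\qquad \chi\in L^2(I),\ v\in L^2(\Sigma).
\]
It preserves $C^\infty(\Sigma)$ and commutes with each of the operators
\[
L_\tau=-J^{1/2}\Delta_{g_\tau}J^{-1/2}+J^{-1/2}(\partial_\tau^2J^{1/2})+q(\tau,\cdot),\qquad\tau\in I.
\]
Moreover, $(\tau,s)\sim(\tau,s')$ for $P$ if and only if $s\sim s'$ for $W$.
\end{lem}
\begin{proof}
After conjugation by $J^{1/2}$ we have $L=-\partial_\tau^2+L_\tau$. The projection $P$ preserves $C_c^\infty(I\times\Sigma)$, and there it commutes with $\tau$ and $L$. So it commutes with $[L,\tau]=-2\partial_\tau$ and with $L_\tau$. For smooth $v$ and $\chi\in C_c^\infty(I)$, the function $P(\chi v)$ is therefore independent of $\tau$ on any interval where $\chi=1$. Its value there does not depend on $\chi$, because $P$ commutes with functions of $\tau$. Call this value $Wv$. Then $P(\chi v)=\chi Wv$ for all $\chi$, and the stated properties of $W$ follow.

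If $\varphi$ is basic for $P$, then $\varphi(\tau,\cdot)$ commutes with $W$ for a.e. $\tau$, hence for every $\tau$. If $\varphi$ is basic for $W$, then $\chi(\tau)\varphi$ is basic for $P$ for every real $\chi\in C_c(I)$. This proves the last assertion.
\end{proof}

The next lemma carries such identities up to the cut locus.

\begin{lem}\label{transport}
Let $K=\partial N$ and $r=\infty$, or let $K\subset N^\circ$ be a compact submanifold without boundary and $r=\dist(K,\partial N)$. Put $\psi=\dist(\cdot,K)$ and $\omega=\{\psi<r\}\cap N^\circ$. Let $U_1,U_2$ be bounded operators on $L^2(\omega)$ that commute with $\psi$. Assume that $U_j$ maps $C_c^\infty(\omega)$ into $C^\infty(\omega)$, and that on this space
\[
(-\Delta+q_j')U_j=U_j(-\Delta+q_j'')
\]
for some smooth $q_j',q_j''$. If $U_1=U_2$ on $L^2(\{\psi<\varepsilon\})$ for some $\varepsilon>0$, then $U_1=U_2$.
\end{lem}
\begin{proof}
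Removing $K$ and its cut locus from $\omega$ leaves an open set $\omega'$ of full measure. It has normal coordinates $(\tau,\xi)$, where $\xi$ is a unit normal to $K$, $0<\tau<\tau_c(\xi)$, and $\tau_c$ is continuous. Write the volume element as $J\,\dd\tau\,\dd\xi$. On $\omega'$ we have $[\Delta,\psi]=2X$ with $X=J^{-1/2}\partial_\tau J^{1/2}$. The potentials drop out of the commutator. So $D=U_1-U_2$ satisfies $XDw=DXw$ on $\omega'$, for all $w\in C_c^\infty(\omega')$.

Take $w=\chi(\tau)J^{-1/2}v(\xi)$ with $v$ smooth. Here $\chi\in C_c^\infty(0,\min_{\operatorname{supp}v}\tau_c)$ equals $1$ on $[a,a']$, and $a<\varepsilon$. On $\{a<\psi<a'\}$ we have $Xw=0$, and hence $DXw=0$. So $J^{1/2}Dw$ is independent of $\tau$ there. It vanishes for $\tau<\varepsilon$, hence throughout this set. Thus $D(1_{(a,a')}(\tau)J^{-1/2}v)=0$. These functions span a dense subspace of $L^2(\omega)$.
\end{proof}

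We now apply these lemmas to the two experiments at once.

\begin{lem}\label{pair}
Assume \eqref{data}. Then $\alpha_1=\alpha_2$. Let $P$ be given by Proposition \ref{reduce} for the solution $u=(u_1,u_2)$ on the disjoint union $M=M_1\sqcup M_2$.

{\rm(i)} Every class meets both $M_1$ and $M_2$, and $\delta$ is basic.

{\rm(ii)} If the classes are the pairs $\{x,\Psi(x)\}$ for a Riemannian isometry $\Psi:M_1\to M_2$, then $q_1=q_2\circ\Psi$ and \eqref{source} holds.
\end{lem}
\begin{proof}
Proposition \ref{analytic} gives $m_1=m_2\not\equiv0$ on $(T_0,\infty)$. So $\alpha_1=\alpha_2$ by Lemma \ref{memory}, and the functional $(e_1,-e_2)$ annihilates $\cE$. If $1_{M_1}$ were basic, then $(u_1(t),0)\in\cE$ and so $m_1(t)=0$ for all $t>T_0$. Hence $1_{M_1}$ is not basic, and some class meets both components. Lemma \ref{equi} now gives (i).

For (ii), identify $M_2$ with $M_1$ through $\Psi$. Then $P$ commutes with $(\varphi,\varphi)$ for every continuous $\varphi$. So it is multiplication by a $2\times2$ matrix function $P(x)$, which is smooth in the interior. Commutation with $L$ gives $\nabla P=0$ and $[P,\operatorname{diag}(q_1,q_2)]=0$. The constant projection $P$ is not diagonal. Hence $q_1=q_2$ and $\cE=\{(v,cv):v\in H^1(M_1)\}$ with $c\ne0$. Therefore $u_2=cu_1$, $F_2=cF_1$ and $e_1=ce_2$.
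\end{proof}

\subsection{Circles and spheres}
\begin{lem}\label{circle}
Let $\Gamma$ be a finite union of circles with an equidistant partition, and let $s_1\sim s_2$. Then there are unit speed curves $\sigma_j:\R\to\Gamma$ with $\sigma_j(0)=s_j$ and $\sigma_1(t)\sim\sigma_2(t)$ for all $t$.
\end{lem}
\begin{proof}
Discard the circles that miss $[s_1]$. By equidistance, every remaining class meets all remaining circles. We may assume that there are at least two classes. For a class $C$, let $\ell>0$ be the maximum of $\dist(\cdot,C)$, attained at $y$. Every point of $C$ is at distance $\ell$ from a point of $[y]$. It is therefore an endpoint of a component of $\Gamma\setminus C$ of length $2\ell$. So every class is finite.

Let $\sigma_j$ be unit speed curves with $\sigma_j(0)=s_j$. Suppose that $\sigma_1(t_0)$ and $\sigma_2(t_0)$ lie in one class $C$. For small $\varepsilon>0$, the points within distance $\varepsilon$ of $\sigma_j(t_0)$ and at distance $\varepsilon$ from $C$ are exactly $\sigma_j(t_0\pm\varepsilon)$. Equidistance gives
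\begin{equation}\label{pm}
\{[\sigma_1(t_0+\varepsilon)],[\sigma_1(t_0-\varepsilon)]\}=\{[\sigma_2(t_0+\varepsilon)],[\sigma_2(t_0-\varepsilon)]\}.
\end{equation}
Taking $t_0=0$, orient $\sigma_2$ so that $\sigma_1(\varepsilon)\sim\sigma_2(\varepsilon)$ for one small $\varepsilon$. For $0<t<\varepsilon$, the class of $\sigma_1(t)$ contains a point within distance $\varepsilon-t$ of $\sigma_2(\varepsilon)$ and at distance $t$ from $[s_1]$. This point must be $\sigma_2(t)$. So the closed set $\{t:\sigma_1(t)\sim\sigma_2(t)\}$ contains $[0,\varepsilon]$. By \eqref{pm}, any non-degenerate interval in this set extends past its endpoints. Hence the set is $\R$.
\end{proof}

An equidistant partition of $\mathbb S^2$ need not consist of the orbits of a group; see \cite{KL,Su}. The partitions that arise here are more rigid.

\begin{lem}\label{sphere}
Let $d\in\{2,3\}$ and $\Sigma=\mathbb S^{d-1}\sqcup\mathbb S^{d-1}$. Let $W$ be an orthogonal projection that commutes with $\Delta_\Sigma$. Assume that every class meets both spheres, and that some smooth basic function $\psi_0$ is not constant. Then the classes are the orbits of a compact group $\cG$ of isometries of $\Sigma$.
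\end{lem}
\begin{proof}
Let $\cG$ be the compact group of all isometries of $\Sigma$ that preserve every class. Given $\theta_1\sim\theta_2$, it suffices to find an isometry $O$ from the sphere of $\theta_1$ onto the sphere of $\theta_2$ such that $O\theta_1=\theta_2$ and $O\eta\sim\eta$ for all $\eta$. Indeed, extending $O$ by the identity or by $O^{-1}$ gives an element of $\cG$. For $d=2$, Lemmas \ref{equi} and \ref{circle} provide $O$. Let $d=3$.

\medskip\noindent{\it Step 1: Reduction to curves.}
Let $\Gamma=\{\psi_0=b\}$ be a non-empty regular level set. It is a finite union of embedded circles and a union of classes, so it meets both spheres. Let $\mathbf n$ be its unit normal, pointing into $\{\psi_0>b\}$. Define the geodesic curvature $k$ by $\mathbf n'=-k\mathbf t$, where $\mathbf t$ is the unit tangent and the prime is the arclength derivative. Put
\[
\theta(\tau,s)=s\cos\tau+\mathbf n(s)\sin\tau,\qquad s\in\Gamma,\ \tau\in\R .
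\]
The signed distance $\psi=\operatorname{sgn}(\psi_0-b)\dist(\cdot,\Gamma)$ is basic by Lemma \ref{equi}. Lemma \ref{sep} applies near $\tau=0$, with $J=\cos\tau-k\sin\tau$. It gives a projection $Z$ in $L^2(\Gamma)$ whose classes are the classes of $W$ contained in $\Gamma$. For small $|\tau|$, this projection commutes with
\[
L_\tau v=-J^{-1/2}\big(J^{-1}(J^{-1/2}v)'\big)'-\Big(\frac14+\frac{1+k^2}{4J^2}\Big)v .
\]
Since $L_0$ is a Schr\"odinger operator, $Z$ is bounded on $H^2(\Gamma)$, and its classes are equidistant in $\Gamma$.

\medskip\noindent{\it Step 2: The curvature is basic for $Z$.}
With $\zeta=\cot\tau$, the operator $H_\zeta=-\sin^2\tau\,(L_\tau+\frac14)$ is
\begin{equation}\label{H}
H_\zeta v=\frac{v''+\frac14(1+k^2)v}{(\zeta-k)^2}+\frac{2k'v'+\frac12k''v}{(\zeta-k)^3}+\frac{5(k')^2v}{4(\zeta-k)^4}.
\end{equation}
Let $v$ be smooth and supported in $\{k>\beta\}$, and put $w=Zv$. The map $\zeta\mapsto ZH_\zeta v$ is holomorphic in $\C\setminus[\beta,\max k]$, with values in $H^2(\Gamma)$. It equals $H_\zeta w$ for large real $\zeta$. So if $k(s)<\beta$, the rational function $\zeta\mapsto(H_\zeta w)(s)$ has no pole at $k(s)$. By \eqref{H},
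\[
k'w=0\quad\mbox{and}\quad w''+\tfrac14(1+k^2)w=0\qquad\mbox{on }\{k<\beta\}.
\]
Consider a component of $\{k<\beta\}$. If $k$ is not constant on it, then $w$ vanishes on an interval, and by the differential equation on the whole component. If $k$ is constant, the component is a whole round circle, of length $2\pi(1+k^2)^{-1/2}$. Every solution of the differential equation changes sign after one turn, so again $w=0$. Thus $1_{\{k<\beta\}}Z1_{\{k>\beta\}}=0$ for all $\beta$. The set $\{k=\beta\}$ is null for all but countably many $\beta$, and $Z$ is selfadjoint. Hence $Z$ commutes with $k$.

\medskip\noindent{\it Step 3: Continuation along great circles.}
Let $\varphi$ be basic for $W$ and let $t\in\R$. We claim that $\varphi(\theta(t,\cdot))$ is basic for $Z$. Multiplying $\psi$ by a cut-off function of $\psi$, we get a smooth basic function $\tilde\psi$ equal to $\psi$ near $\Gamma$. For $\hbar>0$, the projection $W$ commutes with
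\[
Y_\hbar^*\varphi Y_\hbar,\qquad Y_\hbar=e^{it\hbar\Delta/2}e^{i\tilde\psi/\hbar}.
\]
For smooth $v$, the semiclassical measure of $e^{i\tilde\psi/\hbar}v$ is $|v|^2$, carried by the graph of $\dd\tilde\psi$. By Egorov's theorem \cite[Chapters 11 and 15]{Zw}, the measure of $Y_\hbar v$ is its image under the geodesic flow at time $t$. Hence, as $\hbar\to0$, the operator $Y_\hbar^*\varphi Y_\hbar$ converges weakly to multiplication by the function
\[
\eta\mapsto\varphi\big(\exp_\eta(t\nabla\tilde\psi(\eta))\big).
\]
This function is therefore basic for $W$. Its restriction to $\Gamma$ is $\varphi(\theta(t,\cdot))$, which proves the claim.

\medskip\noindent{\it Step 4: Construction of $O$.}
Put $\tau=\psi(\theta_1)=\psi(\theta_2)$, and let $s_1\in\Gamma$ be nearest to $\theta_1$. By equidistance there is $s_2\sim s_1$ at distance $|\tau|$ from $\theta_2$. Thus $\theta_j=\theta(\tau,s_j)$. Take $\sigma_1,\sigma_2$ from Lemma \ref{circle}. By Step 2, $k\circ\sigma_1=k\circ\sigma_2$. The orthonormal frames $(\sigma_j,\sigma_j',\mathbf n\circ\sigma_j)$ therefore solve the same Frenet system. So one orthogonal map $O$ satisfies
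\[
O\,\theta(t,\sigma_1(r))=\theta(t,\sigma_2(r)),\qquad t,r\in\R .
\]
In particular, $O\theta_1=\theta_2$. By Step 3, $\theta(t,\sigma_1(r))\sim\theta(t,\sigma_2(r))$. The normal great circles of the closed curve $\sigma_1$ cover its sphere, so $O\eta\sim\eta$ for all $\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
Let $P$ be as in Lemma \ref{pair}. We proceed in three steps.

\medskip\noindent{\it Step 1: The inscribed balls.}
The function $\delta$ is basic, and every class meets both components. So the two largest balls have the same radius $r_0$, and their centres form a class. Translate both centres to the origin, and regard $M$ as a subset of $\R^d\sqcup\R^d$. The distance to the pair of centres is basic. Apply Lemma \ref{sep} with $I=(0,r_0)$, $\Sigma=\mathbb S^{d-1}\sqcup\mathbb S^{d-1}$ and $J=\tau^{d-1}$. The resulting projection $W$ commutes with
\[
\tau^2L_\tau=-\Delta_\Sigma+\tfrac14(d-1)(d-3)+\tau^2q(\tau\,\cdot),\qquad 0<\tau<r_0 .
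\]
Letting $\tau\to0$, we see that $W$ commutes with $\Delta_\Sigma$, and hence with each $q(\tau\,\cdot)$. Every class of $W$ meets both spheres.

Choose $\varepsilon\in(0,r_0)$ such that $\delta$ is smooth on $\{\delta<2\varepsilon\}$. Choose a smooth function $\chi$ that is strictly increasing on $[0,\varepsilon]$ and constant on $[\varepsilon,\infty)$. For $\tau=r_0-\varepsilon/2$, the function $\chi(\delta(\tau\,\cdot))$ is smooth and basic for $W$. The minimum of $\delta(\tau\,\cdot)$ is $\varepsilon/2$.

Suppose that all smooth basic functions of $W$ are constant. Then $\delta=r_0-\tau$ on both spheres of radius $\tau$, so every ray from the origin meets the boundary at distance $r_0$. Thus $\Omega_1$ and $\Omega_2$ are the same ball, and $q_1=q_2$ is radial. The first assertion holds and the second is vacuous. We may therefore assume that Lemma \ref{sphere} applies. Its group $\cG$ acts on $\R^d\sqcup\R^d$ by isometries.

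\medskip\noindent{\it Step 2: Continuation to the whole body.}
Define $\tilde P=1\otimes W$ on $L^2(\R^d\sqcup\R^d)$ in polar coordinates. Since $W$ preserves the spherical harmonics of each degree, $\tilde P$ commutes with the Euclidean Laplacian. By Lemma \ref{sphere}, a bounded continuous function commutes with $\tilde P$ exactly when it is $\cG$-invariant.

Call $x\in M^\circ$ \emph{good} if it has a $\cG$-invariant open neighbourhood $\omega\subset M^\circ$ such that $P=\tilde P$ on $L^2(\omega)$. The points of the inscribed balls are good. Let $x$ be good. Both projections preserve $L^2(\omega)$, so a real function in $C_c(\omega)$ is basic for $P$ exactly when it is $\cG$-invariant. Multiplying basic functions by invariant cut-offs, we conclude that $[x]=\cG x$. This orbit $K$ is a compact submanifold, and $\delta$ has a constant value $r$ on it.

On the tube $\{\dist(\cdot,K)<r\}$, the intrinsic and the Euclidean distance to $K$ agree. The first is basic for $P$ by Lemma \ref{equi}, and the second is $\cG$-invariant. So $P$ and $\tilde P$ both restrict to the tube and commute there with this distance. Lemma \ref{transport} shows that they coincide on the tube. Hence the whole ball of radius $\delta(x)$ about $x$ is good. The good points thus form an open and closed subset of $M^\circ$, and every point of $M^\circ$ is good.

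\medskip\noindent{\it Step 3: Conclusion.}
By Step 2, $M$ is $\cG$-invariant, $P=\tilde P$ on $L^2(M)$, and the classes in $M^\circ$ are the orbits of $\cG$. On test functions, $P$ commutes with both $\Delta$ and $-\Delta+q$. So $q$ is basic, and hence $\cG$-invariant. Some element of $\cG$ maps the first copy of $\R^d$ onto the second. Its restriction is the required isometry $\Psi$.

If $(\Omega_1,q_1)$ has no symmetry, then $\cG$ has exactly two elements. The classes in $M^\circ$ are then the pairs $\{x,\Psi(x)\}$, and by equidistance so are the classes in $\partial M$. Lemma \ref{pair}(ii) gives \eqref{source}. \qed

\subsection{Proof of Theorem \ref{t2}}
\noindent{\it Step 1: Uniqueness.}
Let $P$ be as in Lemma \ref{pair}. Its classes induce on each $M_j$ an equidistant partition on whose classes $\delta$ is constant. By asymmetry, the classes are pairs $\{x,\Psi(x)\}$. By equidistance, the bijection $\Psi:M_1\to M_2$ preserves distances, and it also preserves $\delta$. It is a smooth isometry in the interior by the Myers--Steenrod theorem. In boundary normal coordinates it has the form $(\tau,y)\mapsto(\tau,\Psi(y))$, so it is smooth up to the boundary. Lemma \ref{pair}(ii) now applies.

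\medskip\noindent{\it Step 2: The asymmetric metrics form a $G_\delta$ set.}
Fix a connected manifold $M$. Call a partition \emph{admissible} if it is equidistant and $\delta$ is constant on its classes. We show that the set of metrics having an admissible partition with a class of diameter at least $1/n$ is closed.

Let such metrics converge. The distances between classes define equicontinuous pseudometrics on $M$, and a subsequence converges uniformly to a pseudometric $\varrho$. By compactness, the following properties pass to the limit:
\begin{itemize}
\item $|\delta(x)-\delta(y)|\le\varrho(x,y)\le\dist(x,y)$ for all $x,y$;
\item for all $x,y$ there is $y'$ with $\varrho(y,y')=0$ and $\dist(x,y')=\varrho(x,y)$;
\item $\varrho$ vanishes on some pair of points at distance at least $1/n$.
\end{itemize}
The relation $\varrho=0$ is then an admissible partition of the required kind.

\medskip\noindent{\it Step 3: Two preliminary perturbations.}
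Let $o$ maximize $\delta$. Put $r_0=\delta(o)$, $r=\dist(o,\cdot)$ and $C=\{y\in\partial M:r(y)=r_0\}$.

First we arrange that $C$ is not open in $\partial M$. If it is open, the minimizing segments from $o$ to $C$ embed the closed manifold $C$ into a small geodesic sphere about $o$. This embedding is onto, by invariance of domain. So $M$ is a geodesic ball: it is the union of these segments, which meet only at $o$. In that case, increase the metric slightly in a small interior ball away from $o$. The result is not a geodesic ball about any point. Indeed, two segments that avoid the small ball still first meet at $o$, so the centre would be $o$ and the radius $r_0$. But the endpoint of a segment through the small ball is now farther from $o$. Hence, for the new metric and any new $o$, the set $C$ is not open.

Next we make $o$ the only maximizer. Multiply the metric by $(1+\varepsilon\chi(r))^2$. Here $\chi\ge0$ is a smooth function of $r^2$, supported in a short interval $[0,a]$ and strictly decreasing on it. This increases $\delta(o)$ by $\varepsilon\int_0^a\chi$ and does not change $C$. Let $\sigma$ be an old shortest path from $x\ne o$ to $\partial M$. Then $r(\sigma(t))\ge r_0-\delta(\sigma(t))\ge t$, and $r(\sigma(t))>t$ for small $t$. So $\delta(x)$ increases by less than $\varepsilon\int_0^a\chi$.

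\medskip\noindent{\it Step 4: Density.}
Write $g=\dd\tau^2+g_\tau$ in boundary normal coordinates $(\tau,y)$. Let $y_0\in C$ be a point that is not interior to $C$. For small $\tau>0$, the point $(\tau,y_0)$ is interior to a minimizing segment from $o$, so $r$ is smooth near it. Also, $r(\tau,y)=r_0-\tau$ exactly when $y\in C$. Hence there is a coordinate box $I\times U$ in the collar on which $r$ is smooth and $\dd_yr\ne0$.

Take $0\ne\vartheta\in C_c^\infty(U)$ and put $\Theta=(\vartheta,\vartheta y^1,\dots,\vartheta y^{d-1}):\partial M\to\R^d$. Choose distinct $\tau_1,\dots,\tau_{2d-1}\in I$, and $\chi_i\in C_c^\infty(I)$ with $\chi_i(\tau_i)=1$ and $\chi_i(\tau_l)=0$ for $l\ne i$. For small $b_i\in\R^d$, define in the box
\[
\tilde r=r+\sum_{i=1}^{2d-1}\chi_i(\tau)\,b_i\cdot\Theta(y),\qquad \tilde g=\dd\tau^2+\frac{|\dd_y\tilde r|^2_{g_\tau}}{1-(\partial_\tau\tilde r)^2}\,g_\tau ,
\]
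and keep $r$ and $g$ elsewhere. The metric $\tilde g$ is smooth and close to $g$, and it has the same function $\delta$. In the box, $|\dd\tilde r|_{\tilde g}=1$. Thus $\tilde r$ is $1$-Lipschitz for $\tilde g$, and it decreases at unit rate along a short curve issuing from any point other than $o$. Therefore $\tilde r=\dist_{\tilde g}(o,\cdot)$.

If $\vartheta(y)\ne0$ and $y'\ne y$, then $\Theta(y)\ne\Theta(y')$. For such a pair, the equations
\begin{equation}\label{coinc}
\tilde r(\tau_i,y)=\tilde r(\tau_i,y'),\qquad i=1,\dots,2d-1,
\end{equation}
confine $(b_i)$ to an affine subspace of codimension $2d-1$. This subspace depends in a locally Lipschitz way on the $2d-2$ parameters $(y,y')$, so the union of all these subspaces is a null set. We choose $(b_i)$ outside it.

Consider an admissible partition for $\tilde g$. Then $\{o\}$ is a class, so $\tilde r$ is constant on the classes. Any point equivalent to a point $(\tau,y)$ of the collar has the form $(\tau,y')$. The class of $(\tau_i,y)$ contains a point at distance $|\tau-\tau_i|$ from $(\tau,y')$ and at distance $\tau_i$ from $\partial M$. This point is $(\tau_i,y')$, so \eqref{coinc} holds. Hence $y'=y$ whenever $\vartheta(y)\ne0$, and some non-empty open set consists of one-point classes.

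Let $x$ be an interior point of such an open set. If $y\sim y'$, then $\dist(y,z)=\dist(y',z)$ for all $z$ near $x$. Suppose that $\dist(x,y)$ is smaller than $\delta(x)$ and the injectivity radius at $x$. Differentiating at $z=x$ then gives $y'=y$. By connectedness, all interior classes are points. The boundary classes are then points too, and $\tilde g$ is asymmetric. \qed

\subsection{Proof of Theorem \ref{t3}}
By Proposition \ref{analytic}, $\gamma u_1=\gamma u_2$ for $t>T_0$. Apply Proposition \ref{reduce} to $u_1$ alone. Since $F_1\ne0$, the space $\cE$ is not zero, so it contains a Neumann eigenfunction. By elliptic unique continuation, this eigenfunction has a non-zero trace. Hence $\gamma u_1\not\equiv0$ for $t>T_0$. Lemma \ref{memory}(ii), with a suitable boundary sensor, gives $\alpha_1=\alpha_2$.

Now apply Proposition \ref{reduce} to $(u_1,u_2)$ on $M=M_0\sqcup M_0$, and let $\cS$ exchange the two copies. The traces of elements of $\cE$ are fixed by $\cS$. So $\cS Q=Q$, and by taking adjoints $Q\cS=Q$.

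Use Lemma \ref{sep} in a collar, with $\psi=\delta$ and $\mu$ the boundary measure. Taking traces in its formula, with $\chi$ smooth, $\chi(0)=1$ and $\chi$ vanishing near the inner edge of the collar, gives $W=Q$. Hence $P=P\cS$ on functions supported in the collar. Lemma \ref{transport} applies with $K=\partial M$, $U_1=P$ and $U_2=P\cS$. It yields $P=P\cS$, that is, $\cS P=P$.

Thus every element of $\cE$ has the form $(v,v)$. In particular, $u_1=u_2$ for a.e. $t>0$. Also, $\cE$ contains an eigenfunction $(\phi,\phi)$ of $L$, so $(q_1-q_2)\phi=0$. Since $\phi$ does not vanish on any non-empty open set, $q_1=q_2$. The equation then gives $F_1=F_2$. \qed

\section{Examples and discussions}\label{sec:ex}
The following examples concern the hypotheses on $\kappa$, on the order, on the inscribed ball and on the dimension. In each of them, $h$ is a non-zero non-negative function of time, supported in $[0,T_0]$.

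\begin{example}
Let $\kappa$ be constant and $q_1=1$. Let $\phi_1>0$ be the ground state of $A$, with eigenvalue $\lambda$. Put $\phi_2=\phi_1+\varepsilon\chi$ with $0\ne\chi\in C_c^\infty(M^\circ)$, and $q_2=\lambda+\Delta\phi_2/\phi_2$. For small $\varepsilon>0$, the potential $q_2$ is positive and not constant. The sources $F_j=h(t)\phi_j$ give solutions $a(t)\phi_j$ with the same function $a$, which is positive for $t>T_0$. The boundary values agree, so all three theorems fail.
\end{example}

\begin{example}
Let $\alpha=a/b$ with $a,b\in\N$, and let $0\ne v\in C_c^\infty(M^\circ\times(0,T_0))$. The non-zero source $F=\partial_t^av-(-L)^bv$ produces the solution
\[
u=\sum_{k=0}^{b-1}(\partial_t^\alpha)^{b-1-k}(-L)^kv ,
\]
which vanishes near $\partial M$. This works for every $q$, so Theorem \ref{t3} fails for every rational order. We do not know whether the first assertion of Theorem \ref{t1} holds for rational orders.
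\end{example}

\begin{example}
Let $\Omega=\{1<|x|<2\}\subset\R^2$, which has infinitely many largest balls. Let $q_j=V_j(\theta)/|x|^2$, where $V_1=1$ and $V_2>0$ is not constant. Choose $V_2$ so that $-\partial_\theta^2+V_2$ also has lowest eigenvalue $1$. Let $\phi_j(\theta)$ be the normalized ground states, and put $e_j=\gamma^*\phi_j$ and $F_j=h(t)e_j$. Then $u_j=w(|x|,t)\phi_j(\theta)$ with the same $w$. So \eqref{data} holds, although no isometry carries $q_1$ to $q_2$.
\end{example}

\begin{example}
This example uses the Clifford systems of Ferus, Karcher and M\"unzner \cite{FKM}. There are five anticommuting symmetric involutions $C_0,\dots,C_4$ of $\R^8$ whose product is $\pm1$. On $\R^{16}$ put $C_i^{(1)}=C_i\oplus C_i$, $C_i^{(2)}=C_i\oplus(-C_i)$ and $y_i^{(j)}=C_i^{(j)}x\cdot x$. On the unit ball take
\[
q_j=5+\sum_{i=0}^4|x|^{2i}y_i^{(j)},\qquad e_j=\gamma^*1,\qquad F_j=h(t)e_j .
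\]
We have $\Delta y_i^{(j)}=0$ and $\nabla y_i^{(j)}\cdot\nabla y_l^{(j)}=4\delta_{il}|x|^2$. So $\Delta$ acts on polynomials in $|x|^2$ and $y^{(j)}$ by a formula that does not depend on $j$. The spherical mean of a homogeneous polynomial of degree $2k$ is a universal multiple of its image under $\Delta^k$. Hence $p(y^{(1)})\mapsto p(y^{(2)})$, for polynomials $p$, extends to a unitary map between two closed subspaces of $L^2(\mathbb S^{15})$. This map fixes the constants and intertwines the spherical Laplacians and the potentials. In polar coordinates it sends $u_1$ to $u_2$, so \eqref{data} holds.

An isometry of the ball carrying $q_1$ to $q_2$ would conjugate each $C_i^{(1)}$ to $C_i^{(2)}$. This is impossible, since the two products $C_0^{(j)}\cdots C_4^{(j)}$ have traces $\pm16$ and $0$. Thus Theorem \ref{t1} fails for $d=16$. We leave open whether it holds for $4\le d\le15$.
\end{example}

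\end{document}
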